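# Fourth Moments and Optimal Learning of Simplices and Parallelepipeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of size $n$ is drawn from the uniform distribution on an unknown simplex in $\mathbb R^d$, an adversary replaces a fraction $\eta$ of the observations, and the simplex is to be estimated in total variation. Even for $\eta=0$ it has been open whether a polynomial-time method can be as accurate as maximum likelihood, and the known upper and lower bounds for the sample size differ by more than a factor $d$. In this paper the minimax error is shown to have the exact order $\min\{1,\eta+d^2/n\}$, and a polynomial-time estimate attaining it is constructed. The problem is written as an independent component problem. The matrix of fourth moments gives a robust preliminary estimate, and the facets are then corrected by a fixed-point algorithm whose weights come from a convex program. The same optimal error is obtained for parallelepipeds if $\eta=0$ or if $n$ is at least of order $d^3$.

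## 1. Introduction

Frieze, Jerrum and Kannan (1996) showed that a parallelepiped in $\mathbb R^d$ can be recovered in polynomial time from points drawn uniformly from it, and they asked for a similar result for simplices. A natural loss in both problems is the total variation distance between two uniform distributions,
$$
\mathrm{TV}(K,K')=1-\frac{\operatorname{vol}(K\cap K')}{\max\{\operatorname{vol}K,\operatorname{vol}K'\}} .
$$
The parallelepiped problem was later used to attack lattice signatures (Nguyen and Regev, 2009). The simplex problem is a basic model for unmixing in remote sensing; see Craig (1994).

Anderson, Goyal and Rademacher (2013) gave the first polynomial-time method for simplices. It reaches error $\varepsilon$ with a sample size that is an unspecified polynomial in $d$ and $1/\varepsilon$. Najafi et al. (2021) proved that $O((d^2/\varepsilon)\log(d/\varepsilon))$ observations suffice for the maximum likelihood estimate. That estimate is the smallest simplex containing the data, and computing it is NP-hard in general (Packer, 2002). Saberi et al. (2023) state as an open problem the construction of a polynomial algorithm with a reasonable guaranteed dependence on the dimension. Li, Guo and Zeng (2026) recently studied a scalable minimum-volume method, leaving the optimality of its rate open. The best lower bound that we know of is of order $d/\varepsilon$ (Saberi et al., 2025).

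Outliers make the problem harder. Robust moment methods (Lai, Rao and Vempala, 2016; Kothari, Steinhardt and Steurer, 2018) estimate each facet with an error that does not depend on $d$, but the errors of the facets add up in total variation. Jia, Kothari and Vempala (2023) overcame this for parallelepipeds. They obtained error $O(\eta)$ in polynomial time from $\operatorname{poly}(d,1/\eta)$ observations, a fraction $\eta$ of which is corrupted. We are not aware of such a result for simplices.

Both problems can be written in the independent component (IC) model $x=\mu+\Omega z$. Miettinen, Taskinen, Nordhausen and Oja (2015) give a unified treatment of the fourth moment methods for this model, among them FOBI (Cardoso, 1989) and JADE (Cardoso and Souloumiac, 1993). Their starting point is that standardization leaves only a rotation unknown, and that the $p^2\times p^2$ matrix of fourth moments of $z$ differs from the Gaussian one only by a diagonal term. We use this structure twice. It bounds the eigenvalues of the centered fourth moment matrix in every dimension, so that a large eigenvalue reveals outliers. Once these are removed, the diagonal form of the cumulants gives the rotation. Moment estimates converge only at the root-$n$ rate, and therefore a second stage uses the observations near the boundary.

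This paper shows that the minimax error for simplices is of order $\min\{1,\eta+d^2/n\}$, without logarithmic factors or conditions on the shape, and that it is attained in polynomial time (Theorems 4 and 5). In particular, order $d^2/\varepsilon$ observations are necessary for all methods and sufficient for an efficient one. The same holds for parallelepipeds, except that under contamination our upper bound also requires $n\ge Cd^3$. The main new tool is a convex constraint that limits the influence of the outliers over all facets and all scales at once. The origins of the other ingredients are given in the remarks.

## 2. Notation and Preliminary Results

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of vectors, matrices and tensors, and $\|\cdot\|_{\rm op}$ for the operator norm. For a tensor $T$, $\|T\|_{(l)}$ is the operator norm of the matrix whose rows are indexed by the first $l$ indices of $T$. For a measure $Q$ we write $Qf=\int f\,dQ$. A halfspace may be open, closed or the whole space. The Hermite tensors $H_l$ are defined by
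$$
\exp(t'y-|t|^2/2)=\sum_{l\ge0}\langle H_l(y),t^{\otimes l}\rangle/l!,
$$
so that $H_1(y)=y$ and $H_2(y)=yy'-I$.

The letters $C$ and $c$ denote positive numerical constants that do not depend on the tuning constants of Section 5, while $C_*$ may depend on them. The tuning constants are themselves fixed numbers. Running time is counted in operations on real numbers, with eigendecompositions and draws from standard distributions allowed.

The following known results are used.

1. Under a log-concave distribution, $(\mathbb E f^8)^{1/8}\le C(\mathbb E f^2)^{1/2}$ for all polynomials $f$ of degree at most 3 (Carbery and Wright, 2001).
2. Let $v_1,\dots,v_n\in\mathbb R^D$ be i.i.d. and centered, with identity covariance and $\mathbb E(u'v_i)^8\le C$ for $|u|=1$. If $n\ge2D$, then with probability at least $1-1/D$ (Tikhomirov, 2018)
$$
\Big\|n^{-1}\sum_i v_iv_i'-I\Big\|_{\rm op}\le C\big(n^{-1}\max_i|v_i|^2+\sqrt{D/n}\big).
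$$
3. If an $N\times p$ matrix $Z$ has i.i.d. standardized exponential or uniform entries, then $\mathbb E\|Z\|_{\rm op}\le C(\sqrt N+\sqrt p)$ (Latała, 2005). By the Poincaré inequality, $\operatorname{Var}\|Z\|_{\rm op}\le C$ (Ledoux, 2001).
4. Let $P_n$ be the empirical distribution of a sample from $P$ on $\mathbb R^p$, and let $D$ be a fixed set. Put $Y=\sup_A|(P_n-P)(A\cap D)|$, where $A$ ranges over the intersections of at most four halfspaces. This class has VC dimension at most $Cp$, so $\mathbb EY\le C\sqrt{pP(D)/n}$ (van der Vaart and Wellner, 1996, Theorems 2.6.4 and 2.14.1). By the Efron–Stein inequality, $\operatorname{Var}Y\le CP(D)/n$.
5. For symmetric $p\times p$ matrices $A_i$ and independent standard normal $t_i$, $\mathbb E\|\sum t_iA_i\|_{\rm op}\le\{2\log(2p)\,\|\sum A_i^2\|_{\rm op}\}^{1/2}$ (Tropp, 2015).

## 3. Polytope Models and Independent Components

### 3.1 Contaminated Sample from a Polytope

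**Assumption 1.** The points $\xi_1,\dots,\xi_n$ are independent and uniform on a full-dimensional set $K\subset\mathbb R^d$. In the *simplex model* $K$ is a simplex, and in the *parallelepiped model* it is a parallelepiped.

**Assumption 2.** We observe $\tilde\xi_1,\dots,\tilde\xi_n$, where $\tilde\xi_i=\xi_i$ outside a set $\mathcal O$ of at most $\eta n$ indices. The set $\mathcal O$ and the replacements may depend arbitrarily on $K$ and on the sample.

The bound $\eta$ is taken as known until Corollary 1.

### 3.2 Independent Component (IC) Representation

In the simplex model let $p=d+1$, and draw independent $\operatorname{Gamma}(p,1)$ variables $G_i$. Put $x_i=G_i(1,\xi_i)$ and $\tilde x_i=G_i(1,\tilde\xi_i)$. The barycentric coordinates of $\xi_i$, multiplied by $G_i$, are linear functions $\ell_1,\dots,\ell_p$ of $x_i$, and they are independent standard exponential variables. This reduction is due to Anderson, Goyal and Rademacher (2013).

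In the parallelepiped model let $p=d$, $x_i=\xi_i$ and $\tilde x_i=\tilde\xi_i$. There are affine functions $\ell_1,\dots,\ell_p$ of $x_i$ that are independent and uniform on $[0,1]$, and we put $\ell_{p+j}=1-\ell_j$.

In both models $x=\mu+\Omega z$, where $z$ has i.i.d. standardized components. Let $\nu_1,\dots,\nu_p$ be the standard basis of $\mathbb R^p$, and let $\nu_{p+j}=-\nu_j$. The $m$ facets correspond to the functions
$$
\ell_j=\sigma(\nu_j'z+h),\qquad j=1,\dots,m,
$$
with the following constants.

| Model | $m$ | $\sigma$ | $h$ | excess kurtosis $\kappa$ | $k$ | $\chi$ |
|---|---|---|---|---|---|---|
| Simplex | $p$ | $1$ | $1$ | $6$ | $2$ | $2$ |
| Parallelepiped | $2p$ | $1/\sqrt{12}$ | $\sqrt3$ | $-6/5$ | $3$ | $-6/5$ |

Here $\chi$ is the cumulant of order $k+1$ of $z_1$. The density of $\ell_j$ at $t\ge0$ lies between $1-t$ and $1$. We write $P$ for the distribution of $x$, $P_n$ for the empirical distribution of the uncontaminated $x_1,\dots,x_n$, and $\|f\|=(Pf^2)^{1/2}$.

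The fourth moment structure in Theorem 7 of Miettinen et al. (2015) and its third order analogue give, for symmetric $A$,
$$
\mathbb E\langle A,H_2(z)\rangle^2=2|A|^2+\kappa\sum_jA_{jj}^2,\qquad
\mathbb E[z\otimes H_k(z)]=\chi\sum_{j=1}^p\nu_j^{\otimes(k+1)} .\tag{1}
$$
In the uniform case the distinct entries of $H_3(z)$ are orthogonal and have bounded variances. In both models, therefore,
$$
\|\langle A,H_l(z)\rangle\|\le C|A|,\qquad l\le k. \tag{2}
$$

## 4. Multivariate Kurtosis and a Preliminary Estimate

### 4.1 Use of the Fourth Moment Matrix—Robust Standardization

By (2), a large second moment of $\langle A,H_l\rangle$ in the standardized data points to outliers.

**Definition 1.** Start with weights $q_i=1$ and repeat the following steps, where $\Lambda_2$ and $\Lambda_3$ are large numerical constants.

*Step 1.* Let $Q$ be the distribution with mass proportional to $q_i$ at $\tilde x_i$. Let $\hat\mu$ and $\hat\Sigma$ be its mean and covariance matrix, and put $y(x)=\hat\Sigma^{-1/2}(x-\hat\mu)$.

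*Step 2.* Find the smallest $l\in\{2,\dots,k\}$ for which some $f=\langle A,H_l(y)\rangle$, with $A$ symmetric and $|A|=1$, has $Qf^2>\Lambda_l$. If there is none, stop. Otherwise put
$$
q_i\leftarrow q_i\Big(1-f(\tilde x_i)^2\big/\max_{t:\,q_t>0}f(\tilde x_t)^2\Big).
$$

The output is the affine map $y$ and the symmetric tensor $T=\chi^{-1}Q[y\otimes H_k(y)]$. In the *unweighted version*, Step 1 is carried out once and Step 2 is omitted.

Step 2 is an eigenvalue problem. Each pass sets a weight to zero, so there are at most $n$ passes.

**Theorem 1.** *For every $\epsilon_1\in(0,1)$ there are $C(\epsilon_1)$ and $\eta(\epsilon_1)>0$ with the following properties. Write $y=Bz+b$.*

*(i) If $n\ge C(\epsilon_1)p^k$ and $\eta\le\eta(\epsilon_1)$, then with probability at least $0.99$ there is an orthogonal matrix $U=(u_1,\dots,u_p)$ such that*
$$
|B-U|+|b|\le\epsilon_1\qquad\text{and}\qquad\Big\|T-\sum_ju_j^{\otimes(k+1)}\Big\|_{(1)}\le\epsilon_1 .
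$$

*(ii) In the parallelepiped model with $\eta=0$ and $n\ge C(\epsilon_1)p^2$, the same holds for the unweighted version with $\|\cdot\|_{(2)}$ in place of $\|\cdot\|_{(1)}$.*

**Remark 1.** Downweighting along a direction of large variance is the filtering method of Diakonikolas et al. (2016). The control of lower moments through certified bounds on higher ones is developed in Kothari, Steinhardt and Steurer (2018). Auddy and Yuan (2025) show that order $p^2$ observations allow efficient estimation in the uncontaminated IC model.

### 4.2 Use of the Cumulant Tensor—Finding the Rotation

For a unit vector $v$,
$$
\sum_j(u_j'v)^{k+1}\le\max_j(u_j'v)^{k-1}. \tag{3}
$$
This inequality underlies projection pursuit with kurtosis; compare Theorem 2 of Miettinen et al. (2015). We use it to check candidate directions.

**Definition 2.** In case (ii) of Theorem 1, first replace $T$ by a symmetric tensor $T^*$ that minimizes $\|T^*-T\|_{(2)}$, up to $\epsilon_1$, subject to $\|T^*\|_{(1)}\le1$. In both cases, repeatedly contract $k-1$ indices of $T$ with a standard normal tensor, and record the two unit eigenvectors $\pm v$ for the largest eigenvalue. Keep those with $\langle T,v^{\otimes(k+1)}\rangle\ge1-C\epsilon_1$. Among these choose a maximal family $v_1,v_2,\dots$ with pairwise inner products at most $1/2$ in absolute value. In the parallelepiped model put $v_{p+j}=-v_j$.

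We call $(y,v_1,\dots,v_m)$ a *$\tau$-start* if, for some orthogonal $U$,
$$
\|B-U\|_{\rm op}\le\tau,\qquad|b|\le\tau,\qquad|v_j-U\nu_j|\le\tau,\quad j=1,\dots,m .
$$
Here the components of $z$ may be renumbered and, in the parallelepiped model, their signs may be changed.

**Theorem 2.** *Fix $\tau>0$ and take $\epsilon_1$ small enough. In both cases of Theorem 1, Definitions 1 and 2 give a $\tau$-start in polynomial time with probability at least $0.98$.*

**Remark 2.** The analysis of Gaussian contractions, including the role of the norm $\|\cdot\|_{(1)}$, follows Ma, Shi and Steurer (2016) and Schramm and Steurer (2017).

## 5. Boundary Slabs and the Final Estimate

### 5.1 Joint Use of All Slabs—Weights

Given a start, the facet function $\ell_j$ is estimated by
$$
g_j=w_j'\hat\varphi_j,\qquad\hat\varphi_j=(1,\;y+hv_j)\in\mathbb R^{p+1},
$$
with initial value $w_j=(0,\sigma v_j)$. There is a unique decomposition
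$$
g_j=a_j\ell_j+\Delta_j,
$$
where $\Delta_j$ is an affine function of the components of $z$ that do not enter $\ell_j$. The error of facet $j$ is $e_j=\|\Delta_j\|$, and the total error is $\mathcal E=\sum_je_j$.

The procedure uses tuning constants $\theta$, $\gamma=\theta^4$, $L$, $C_0$, $\Gamma$ and $\Gamma_0$. They are fixed in the Appendix and do not depend on $d$, $n$, $\eta$ or $K$. Let $r_0=C_0p/n$. The *radii* are the numbers $2^tr_0\le\theta^2$, $t=0,1,\dots$. A facet $j$ and a radius $r$ define a slab $s=(j,r)$, with
$$
S_s=\{x:|g_j(x)|\le r\}\qquad\text{and}\qquad r_s=r .
$$

One outlier can lie in the slabs of many facets. The following program gives observation $i$ an allowance $N_{is}$ in slab $s$, and it limits the total allowance of any small set of observations.

**Definition 3.** Over $\alpha\in[0,1]^n$ with $\sum_i\alpha_i\le\eta n$, and over matrices $N=(N_{is})$ with
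$$
N_{is}\ge0\qquad\text{and}\qquad\Big\|\Big(\frac{N_{is}-Lr_s}{\sqrt{r_s}}\Big)_{i,s}\Big\|_{\rm op}^2\le\Gamma n, \tag{4}
$$
minimize
$$
\sum_s(\omega_s-\gamma r_s)_+,\qquad\text{where}\quad\omega_s=n^{-1}\sum_{i:\,\tilde x_i\in S_s}(1-\alpha_i-N_{is})_+ . \tag{5}
$$
A slab is *flagged* if $\omega_s>2\gamma r_s$ at the solution. Then, for each $s=(j,r)$, let $Q_s$ be the measure with mass $c_i/n$ at $\tilde x_i$, where the $c_i$ maximize $\sum_ic_i$ subject to
$$
0\le c_i\le\min(1,N_{is})\,1\{\tilde x_i\in S_s\}\qquad\text{and}\qquad Q_s(\hat\varphi_j\hat\varphi_j')\preceq\Gamma_0rI . \tag{6}
$$

Both programs are convex. It is enough to solve the first within $1/n$ and the second within $1$ of the optimal value.

### 5.2 Estimating Equations and the Fixed-Point Algorithm

Suppose that $e_j$ is small compared with $r$. Given $\Delta_j$, the probability of the slab is then about $r-\Delta_j$, so the first moment over the slab reveals the coefficients of $\Delta_j$. With $\iota=(1,0,\dots,0)'$, put
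$$
\hat\delta_s=r\iota-Q_s\hat\varphi_j .
$$
The estimating equations $\hat\delta_s=0$ are solved approximately as follows. Let $\Pi_j$ be the projection onto the orthogonal complement of $(0,v_j)$.

**Definition 4.** One round consists of two steps.

*Step 1.* Compute the flags and the vectors $\hat\delta_s$ from the current $g_1,\dots,g_m$.

*Step 2.* For each $j$, go through the radii in decreasing order. Stop at the first slab $s=(j,r)$ that is flagged or has $|\hat\delta_s|\ge\theta r/4$. If this slab exists and is not flagged, put $w_j\leftarrow w_j-\Pi_j\hat\delta_s$. Otherwise leave $w_j$ unchanged.

After $\lceil4\log n\rceil$ rounds, the estimate in the simplex model is
$$
\hat K=\{\xi:\;g_j(p,p\xi)\ge0,\;j=1,\dots,p\},
$$
and in the parallelepiped model it is
$$
\hat K=\{\xi:\;0\le g_j(\xi)\le g_j(\hat\mu)+g_{p+j}(\hat\mu),\;j=1,\dots,p\}.
$$
If some step is undefined, or if the result is not a polytope of the required type, a fixed polytope of that type is returned.

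**Theorem 3.** *There are tuning constants and $\tau,\eta_0>0$ such that the following holds for $n\ge C_*p^2$ and $\eta\le\eta_0$. On an event of probability at least $0.97$, determined by $x_1,\dots,x_n$ alone, every round that follows any $\tau$-start satisfies*
$$
\mathcal E^{\rm new}\le\tfrac34\,\mathcal E+C_*(\eta+p^2/n).
$$

This contraction gives the main result.

**Theorem 4.** *Under Assumptions 1 and 2, $\hat K$ is computed in time polynomial in $n$ and $d$. With probability at least $0.95$,*
$$
\mathrm{TV}(\hat K,K)\le C_*\Big(\eta+\frac{d^2}{n}\Big)
$$
*in each of the following cases:*

*(i) in the simplex model, for all $d$, $n$ and $\eta$;*

*(ii) in the parallelepiped model with $\eta=0$, for all $d$ and $n$, using the unweighted version;*

*(iii) in the parallelepiped model with $n\ge C_*d^3$, for all $\eta$.*

**Corollary 1.** *Let the observations be i.i.d. from an arbitrary distribution $F$ on $\mathbb R^d$, and let $\eta^*$ be the total variation distance from $F$ to the set of uniform distributions on simplices. A polynomial-time procedure that does not know $\eta^*$ returns, with probability at least $0.9$, a simplex whose uniform distribution is within $C_*(\eta^*+d^2/n)$ of $F$.*

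**Remark 3.** Jia, Kothari and Vempala (2023) introduced the plan of correcting a robust moment estimate by robust means over boundary regions, together with a bound on the overlap of these regions. They check the regions two at a time. At the sample size $d^2/\varepsilon$, the intersection of two slabs of width $\varepsilon/d$ contains only about $\varepsilon$ observations on average, which is too few for such a check. Constraint (4) replaces the pairwise checks. Reweighting within a band, as in (6), is used for halfspaces by Awasthi, Balcan and Long (2017).

## 6. Comparison with the Minimax Bound and Earlier Estimates

The next result applies to all estimates, with no restriction on computation. The estimate may be any probability distribution.

**Theorem 5.** *In both models, for all $d,n\ge1$, all $\eta\in[0,1]$ and every estimate, there are $K$ and a contamination satisfying Assumption 2 for which the total variation error is at least $c\min\{1,\eta+d^2/n\}$ with probability at least $1/4$.*

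**Corollary 2.** *For $\varepsilon$ below a numerical constant, the number of observations needed to learn a simplex or a parallelepiped with error $\varepsilon$ and probability $0.95$ is of order $d^2/\varepsilon$. The order is the same with or without the requirement of polynomial time.*

Table 1 lists sufficient sample sizes, up to constants, for error $O(\varepsilon)$.

**Table 1.** Guarantees for simplices (S) and parallelepipeds (P).

| Estimate | Model | Sample size | Polynomial time | $\eta$ |
|---|---|---|---|---|
| Anderson et al. (2013) | S | $\operatorname{poly}(d,1/\varepsilon)$ | yes | $0$ |
| Najafi et al. (2021) | S | $(d^2/\varepsilon)\log(d/\varepsilon)$ | not known | $0$ |
| Theorem 4(i) | S | $d^2/\varepsilon$ | yes | $\varepsilon$ |
| Frieze et al. (1996) | P | $\operatorname{poly}(d,1/\varepsilon)$ | yes | $0$ |
| Jia et al. (2023) | P | $\operatorname{poly}(d,1/\varepsilon)$ | yes | $\varepsilon$ |
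| Theorem 4(ii) | P | $d^2/\varepsilon$ | yes | $0$ |
| Theorem 4(iii) | P | $d^3+d^2/\varepsilon$ | yes | $\varepsilon$ |

## 7. Discussion

For simplices there is no gap between the statistically optimal error and the error attainable in polynomial time, with or without outliers. Two sample sizes coincide here. The fourth moment matrix is estimated to constant accuracy in operator norm from order $d^2$ observations, and by Theorem 5 no method is accurate with fewer. The constants and the running time have not been optimized, and we make no claim about practical performance.

One case is not settled, namely contaminated parallelepipeds with $n$ between $d^2$ and $d^3$. The condition $n\ge C_*d^3$ is used only for the start, where sixth moments are checked. There is a reason for going beyond fourth moments. By (1), a fraction $\eta$ of observations from a symmetric standardized product distribution with excess kurtosis $6(1-\eta)/(5\eta)$ makes all moments up to order five Gaussian. We do not know whether efficient methods need $d^3$ observations in this case. Additive noise and nonuniform distributions on the polytope are not considered here.

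## Appendix: Proofs of the Theorems

**Proof of Theorem 1.** *Sample moments.* Fix a small $\epsilon_0$. Let $k'=k$ in case (i) and $k'=2$ in case (ii). We first show that, if $n/p^{k'}$ is large, then with probability $0.99$
$$
|P_n(fg)-P(fg)|\le\epsilon_0\|f\|\|g\|\quad\text{for all polynomials of degree at most }k'. \tag{7}
$$
Let $v$ list the products of univariate orthonormal polynomials in $z_1,\dots,z_p$ of total degree at most $k'$. It has $D\le Cp^{k'}$ entries, and $|v|^2\le C(p+|z|^2)^{k'}$. Since $\mathbb E(|z|^2-p)^8\le Cp^4$, with probability $0.999$ we have $|z|^2\le p+Cp^{1/2}n^{1/8}$ at all sample points. Then
$$
n^{-1}\max_i|v(x_i)|^2\le C(p^{k'}/n+n^{-1/8}).
$$
For $D\ge1000$, (7) follows from Results 1 and 2, applied to $v$ times an independent random sign. For $D<1000$ it follows from $\mathbb E|P_nvv'-I|^2\le C/n$. Assume (7) from now on.

*The weights.* We show by induction that
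$$
\sum_{i\notin\mathcal O}(1-q_i)\le\sum_{i\in\mathcal O}(1-q_i). \tag{8}
$$
Under (8), the measure $Q_0$ with mass $q_i/n$ at $x_i$, $i\notin\mathcal O$, has total mass at least $1-2\eta$. It is dominated by both $Q$ and $P_n$. Hence
$$
|Qf-P_nf|\le(2\eta)^{1/2}\{(Qf^2)^{1/2}+(P_nf^2)^{1/2}\}. \tag{9}
$$
For affine $f$, (7) and Result 1 give $Qf^2\ge P_nf^2-(2\eta P_nf^4)^{1/2}\ge\|f\|^2/2$. Thus $\hat\Sigma$ is invertible, and the choice $f=u'y$ shows that $\|B\|_{\rm op}$ and $|b|$ are at most $\sqrt2$.

Let $f=\langle A,H_2(y)\rangle$ with $|A|=1$. By (1), its variance under $P$ is at most $C$, and by (7) so is its variance under $P_n$. As $Qf=0$, (9) yields $P_nf^2\le C+4\eta(Qf^2+P_nf^2)$. For small $\eta$ this gives
$$
P_nf^2\le C+Qf^2/8 .
$$
If $\Lambda_2$ is large, a function used in Step 2 with $l=2$ therefore has $P_nf^2\le Qf^2/4$. Since $\sum_iq_i\ge n/2$, the indices outside $\mathcal O$ then contribute at most half of $\sum_iq_if(\tilde x_i)^2$. The update thus preserves (8).

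Suppose next that there is no violation for $l=2$. Then $Qf^2$, $P_nf^2$ and $\|f\|$ are at most $C$. By (7) and (9), $|Pf|\le C\epsilon_2$, where $\epsilon_2=\epsilon_0+\eta^{1/4}$. The same argument applies to $f=u'y$ with $|u|=1$. Since $Py=b$ and $PH_2(y)=BB'+bb'-I$, we obtain
$$
|b|+|BB'-I|+|B-U|\le C\epsilon_2, \tag{10}
$$
where $U$ is the orthogonal polar factor of $B$. Now
$$
e^{t'y-|t|^2/2}=e^{(B't)'z-|B't|^2/2}\;e^{t'b+t'(BB'-I)t/2}.
$$
So $H_l(y)$ is $B^{\otimes l}H_l(z)$ plus a bounded number of symmetrized products of lower order tensors $B^{\otimes i}H_i(z)$ with at least one factor $b$ or $BB'-I$. Also $H_l(Uz)=U^{\otimes l}H_l(z)$. By (2) and (10),
$$
\|\langle A,H_l(y)-H_l(Uz)\rangle\|\le C\epsilon_2|A|,\qquad l\le k. \tag{11}
$$
In particular, a function used in Step 2 with $l=3$ has $P_nf^2\le C\le\Lambda_3/4$, and (8) is again preserved.

*The tensor.* At termination let $f=u'y$ and $g=\langle A,H_k(y)\rangle$, with $|u|=|A|=1$. Then $Qf^4=1+Q\langle uu',H_2(y)\rangle^2\le C$, and $Qg^2$, $P_nf^4$ and $P_ng^2$ are also at most $C$. Hölder's inequality for $Q-Q_0$ and $P_n-Q_0$ gives $|Q(fg)-P_n(fg)|\le C\eta^{1/4}$. By (7), (11) and (1),
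$$
\Big|Q(fg)-\chi\sum_j(u'u_j)\langle A,u_j^{\otimes k}\rangle\Big|\le C\epsilon_2 .
$$
This proves (i).

In case (ii) we have $Q=P_n$, so $Qf^2\le C$ holds automatically for $l=2$. Hence (10) and (11) are valid. For symmetric $A_1$ and $A_2$,
$$
\chi\langle T,A_1\otimes A_2\rangle=P_n\big[\langle A_1,H_2(y)\rangle\langle A_2,H_2(y)\rangle\big]-2\langle A_1,A_2\rangle .
$$
The same identity holds with $\sum_ju_j^{\otimes4}$, $P$ and $Uz$ in place of $T$, $P_n$ and $y$. The claim follows from (7) and (11). ∎

**Proof of Theorem 2.** Let $\Xi=T-\sum_ju_j^{\otimes(k+1)}$. In case (ii) this refers to $T$ after the replacement, which is a semidefinite program with $\sum_ju_j^{\otimes4}$ as a feasible point. The multilinear form $\Xi$ is at most $3\epsilon_1$ in absolute value on unit vectors. Moreover $\|\Xi\|_{(1)}\le\varrho$, where $\varrho=\epsilon_1$ in case (i) and $\varrho=2$ in case (ii).

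For a standard normal tensor $W$, the variables $t_j=\langle W,u_j^{\otimes(k-1)}\rangle$ are independent and standard normal. Fix $j$ and write $W=t_ju_j^{\otimes(k-1)}+W^\perp$. The contracted matrix is
$$
\sum_lt_lu_lu_l'+t_j\,\Xi(u_j^{\otimes(k-1)})+\Xi(W^\perp).
$$
Let $s=\sqrt{2\log(2p)}$. By Jensen's inequality and Result 5, $\mathbb E\|\Xi(W^\perp)\|_{\rm op}\le\varrho s$. So, with probability at least $1/4$ and independently of $t_j$,
$$
\max_{l\ne j}|t_l|\le s\qquad\text{and}\qquad\|\Xi(W^\perp)\|_{\rm op}\le4\varrho s .
$$
Suppose also that $t_j\ge s\max\{2,4\varrho/\sqrt{\epsilon_1}\}$. The first term then has top eigenvector $u_j$ and eigengap at least $t_j/2$, and the other two terms have total norm at most $4\sqrt{\epsilon_1}\,t_j$. By the Davis–Kahan inequality, a recorded vector is within $C\sqrt{\epsilon_1}$ of $u_j$. Such a vector has $\langle T,v^{\otimes(k+1)}\rangle\ge1-C\epsilon_1$ and is kept.

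With probability $0.99$ this happens for every $j$ within $Cp^6$ repetitions in case (i), and within $(2p)^{C/\epsilon_1}$ repetitions in case (ii). Conversely, by (3), each kept vector is within $C\sqrt{\epsilon_1}$ of some $u_j$ if $k=2$, and of some $\pm u_j$ if $k=3$. The maximal family thus contains exactly one vector for each $j$. ∎

Theorem 3 rests on two lemmas. The constants are chosen in the order $\Gamma_0$, $\theta$, $\lambda$, $L$, $\zeta$, $C_0$, $\Gamma$, $\tau$, $\eta_0$, where $\lambda,\zeta\in(0,1)$ appear only in the proofs. Write
$$
\varphi_j=(1,\;z+h\nu_j)=\psi_j+\sigma^{-1}\ell_j\,(0,\nu_j).
$$
The vector $\psi_j$ is independent of $\ell_j$. Its mean is $\iota$, and $P\psi_j\psi_j'$ is the projection $\Pi^0_j$ onto the orthogonal complement of $(0,\nu_j)$. We have $\Delta_j=\delta_j'\varphi_j=\delta_j'\psi_j$ for a unique $\delta_j\perp(0,\nu_j)$, and $e_j=|\delta_j|$.

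**Lemma 1.** *Given $L$ and $\zeta$, let $C_0$, $\Gamma$ and $n/p^2$ be large enough. With probability at least $0.97$, the following hold for all $j$ and all $R\ge r_0$.*

*(a) $|(P_n-P)(A\cap\{\ell_j\le R\})|\le\zeta R^{2/3}r_0^{1/3}$ for all intersections $A$ of at most three halfspaces.*

*(b) $P_n(\varphi_j\varphi_j'1\{\ell_j\le R\})\preceq CRI$.*

*(c) The matrix with entries $N^0_{is}=1\{\ell_j(x_i)\le Lr\}+Lr-P(\ell_j\le Lr)$, $s=(j,r)$, satisfies (4).*

*Proof.* For (a) and (b) it suffices to treat $R=2^tr_0$, with four halfspaces and with $\zeta/2$ in place of $\zeta$.

By Result 4, the supremum in (a) has mean at most $C(Rr_0/C_0)^{1/2}\le(\zeta/4)R^{2/3}r_0^{1/3}$. By Chebyshev's inequality, (a) fails with probability at most $C2^{-t/3}/(\zeta^2C_0p)$. The sum over $t$ and $j$ is small for large $C_0$.

For (b), condition on the values $\ell_j(x_i)$. Under (a), at most $2nR$ of them are at most $R$. The nonconstant entries of the corresponding vectors $\psi_j(x_i)$ are i.i.d., and $nR\ge p$. By Result 3, $P_n(\psi_j\psi_j'1\{\ell_j\le R\})\preceq CRI$ except with probability $C/(nR)$. These probabilities sum to at most $C/C_0$. Also $\max_jP_n\ell_j^2\le3$ except with probability $Cp/n$, and then $P_n(\ell_j^21\{\ell_j\le R\})\le\min(2R^3,3)\le3R$. This gives (b).

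For (c), note that $N^0_{is}\ge1\{\ell_j(x_i)\le Lr\}\ge0$. Let $Z$ be the matrix in (4), and let $J\le C\log n$ be the number of radii. Let $C_L$ denote constants depending only on $L$. Each row of $Z$ consists of $p$ i.i.d. centered blocks, one for each component of $z$, of length at most $2J$. Let $X$ be such a block.

Two entries of $X$ that belong to one facet and to radii $r\le r'$ have covariance between $0$ and $L\sqrt{r/r'}$. The squared entries of one facet sum to at most $L^2+\sum_rr^{-1}1\{\ell\le Lr\}$. Therefore
$$
\|\operatorname{Cov}X\|_{\rm op}\le C_L,\qquad m_2=\mathbb E|X|^2\le C_LJ,\qquad m_4=\mathbb E|X|^4\le C_L/r_0\le C_Ln/p .
$$
The block diagonal part of $Z'Z$ has a mean of operator norm at most $C_Ln$. Its expected squared Euclidean distance from this mean is at most $npm_4\le C_Ln^2$.

The rest of $Z'Z$ is a sum of $n$ independent copies $Y_i$ of a centered symmetric matrix $Y$. The matrix $\mathbb EY^2$ is block diagonal with blocks $(p-1)m_2\operatorname{Cov}X$, and $\mathbb E|Y|^4\le2(p^2m_2^2+pm_4)^2$. Using $\operatorname{tr}(Y_1Y_2Y_1Y_2)\le\operatorname{tr}(Y_1^2Y_2^2)$ and $p^2\le n$, we get
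$$
\mathbb E\operatorname{tr}\Big(\sum_iY_i\Big)^4\le n\,\mathbb E|Y|^4+3n^2\operatorname{tr}\big[(\mathbb EY^2)^2\big]\le C_L(n^3J^4+n^2p^3J^3)\le C_Ln^4 .
$$
Thus $\mathbb E\|Z\|_{\rm op}^2\le C_Ln$, and (c) follows from Markov's inequality. ∎

The next lemma concerns one facet, and the index $j$ is dropped. It holds simultaneously for all $g$, so the data may be reused in every round.

**Lemma 2.** *Given a small $\theta$ and given $\lambda$, let $L$ be large and then $\zeta$ small. On the event of Lemma 1, let $g=a\ell+\Delta$ with $|a-1|\le\theta^2$ and $e=\|\Delta\|\le1$. Let $r$ be a radius and $S=\{|g|\le r\}$. Then $P(\varphi\varphi'1_S)\preceq CrI$, and the following hold.*

*(a) If $r\ge\lambda e$, then $P_n(S\cap\{\ell>Lr\})\le\gamma r$, and $|(P_n-P)(S\cap A)|\le\gamma r$ for all halfspaces $A$.*

*(b) If $r<\lambda e$, then $P_n(S)\le Ce(r/e)^{1/5}$.*

*(c) If $e\le\theta r$, then $P(S\cap\{\ell>4r\})\le C\gamma r$ and $|r\iota-P(\varphi1_S)-\delta|\le C\theta^2r$.*

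*Proof.* Given $\psi$, the event $S$ restricts $\ell$ to an interval of length at most $3r$, on which $\ell\le2(r+|\Delta|)$. So $\pi=P(S\mid\psi)\le3r$, and the first claim follows.

Let $R\ge4r$. On $S\cap\{\ell>R\}$ we have $|\Delta|\ge\ell/2$. Apply Markov's inequality on each shell $2^tR<\ell\le2^{t+1}R$, using Lemma 1(b) for $P_n$ and independence for $P$. Summing over $t$ gives
$$
(P_n+P)(S\cap\{\ell>R\})\le Ce^2/R .
$$
Together with Lemma 1(a), this yields
$$
|(P_n-P)(S\cap A)|\le\zeta R^{2/3}r^{1/3}+Ce^2/R .
$$
For (a), take $R=Lr$, with $L\ge4$ such that $C/(\lambda^2L)\le\gamma/2$, and with $\zeta L^{2/3}\le\gamma/2$. For (b), take $R=4e(e/r)^{1/5}$ and use $P(S)\le3r$.

For (c), the event $S\cap\{\ell>4r\}$ requires $|\Delta|>r$. Its probability is thus at most $3r\,P\Delta^4/r^4\le C\theta^4r$.

If $|\Delta|\le r$, then $S$ is the event $\ell\le(r-\Delta)/a$. The density bounds and $r\le\theta^2$ give $|\pi-r+\Delta|\le C\theta^2r$. If $|\Delta|>r$, then $|\pi-r+\Delta|\le5\Delta^2/r$. Now $P[\psi(r-\Delta)]=r\iota-\delta$, and $P(|u'\psi|\Delta^2)\le Ce^2$ for unit vectors $u$. Hence
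$$
|P(\psi1_S)-r\iota+\delta|\le C\theta^2r .
$$
Finally, $P(\ell1_S)\le6r(r+e)\le C\theta^2r$. ∎

**Proof of Theorem 3.** We work on the event of Lemma 1. The procedure is unchanged if $y$ and the $v_j$ are rotated together, so we may take $U=I$. Then $\hat\varphi_j=M_j\varphi_j$ with $\|M_j-I\|_{\rm op}\le C\tau$, and
$$
M_j'w_j=a_j\sigma(0,\nu_j)+\delta_j .
$$
Every update preserves $w_j'(0,v_j)=\sigma$. It follows that $|a_j-1|\le C\tau$ whenever $e_j\le1$. Initially $e_j\le C\tau$. An update replaces $\delta_j$ by $\delta_j-\Pi^0_jM_j'\Pi_j\hat\delta_s$, and $|\delta_j-\Pi_j^0M_j'\Pi_j\delta_j|\le C\tau e_j$. Choose $\tau$ so that each of these terms $C\tau$ is at most $\theta^3/2$. After an update we then have
$$
e_j^{\rm new}\le e_j/4+2|\hat\delta_s-\delta_j| . \tag{12}
$$
We assume that $\max_je_j\le\theta^3/2$ at the beginning of the round, and we show below that this persists.

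*Flagged slabs.* By Lemma 1(c), the pair $\alpha_i=1\{i\in\mathcal O\}$, $N=N^0$ is feasible in Definition 3. For this pair, $\omega_s\le P_n(S_s\cap\{\ell_j>Lr\})$. By Lemma 2(a), the slabs with $r\ge\lambda e_j$ contribute nothing to (5). By Lemma 2(b), the remaining slabs of facet $j$ contribute at most $C\lambda^{1/5}e_j$ in total. At the computed solution each flagged slab contributes at least $\gamma r_s$. Choosing $\lambda$ with $C\lambda^{1/5}\le\gamma/4$, we obtain
$$
\sum_{s\text{ flagged}}r_s\le\mathcal E/4+1/(\gamma n). \tag{13}
$$

*Spoiled slabs.* From now on $(\alpha,N)$ is the computed solution. Put $\beta_i=\max(\alpha_i,1\{i\in\mathcal O\})$, so that $|\beta|^2\le\sum_i\beta_i\le2\eta n$. Call $s$ *spoiled* if
$$
n^{-1}\sum_i\beta_i(N_{is}+N^0_{is})>\gamma r_s ,
$$
and let $\rho$ be the sum of $r_s$ over the spoiled slabs. The vector with entries $\sqrt{r_s}$ at the spoiled slabs and zeros elsewhere has norm $\sqrt\rho$. Both $N$ and $N^0$ satisfy (4), so summation over the spoiled slabs gives
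$$
\gamma\rho\le4L\eta\rho+2\sqrt{2\Gamma\eta\rho}.
$$
If $8L\eta_0\le\gamma$, it follows that
$$
\rho\le32\,\Gamma\eta/\gamma^2 . \tag{14}
$$

*The other slabs.* We claim that, if $s=(j,r)$ is neither flagged nor spoiled and $e_j\le\theta r$, then
$$
|\hat\delta_s-\delta_j|\le\theta r/64 . \tag{15}
$$
Let $\bar c_i$ be the upper bound for $c_i$ in (6). If $i\notin\mathcal O$ and $x_i\in S_s$, then $1-\bar c_i\le(1-\alpha_i-N_{is})_++\beta_i$. If $i\in\mathcal O$, then $\bar c_i\le\beta_iN_{is}$ and $\beta_i=1$. Moreover,
$$
1\{x_i\in S_s\}\le N^0_{is}+1\{x_i\in S_s,\ \ell_j(x_i)>Lr\}.
$$
The measure with masses $\bar c_i/n$ at $\tilde x_i$ therefore differs from the restriction of $P_n$ to $S_s$, in variation norm, by at most
$$
\omega_s+n^{-1}\sum_i\beta_i(N_{is}+N^0_{is})+P_n(S_s\cap\{\ell_j>Lr\})\le4\gamma r .
$$
By Lemma 1(b), the weights $\bar c_i1\{i\notin\mathcal O,\ \ell_j(x_i)\le4r\}$ satisfy (6) for a numerical $\Gamma_0$. By Lemma 2(a) and (c), and because $s$ is not spoiled, passing to these weights loses mass at most $C\gamma r$. The computed $c_i$ lose at most a further $1/n\le\gamma r$. So $Q_s$ also differs from the restriction of $P_n$ to $S_s$ by at most $C\gamma r$.

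Let $f=u'\hat\varphi_j$ with $|u|=1$, and let $\bar f$ be $f$ clipped to $[-\theta^{-2},\theta^{-2}]$. Then $|f-\bar f|\le\theta^2f^2$. By (6) and Lemma 2, both $Q_sf^2$ and $P(f^21_{S_s})$ are at most $Cr$. Integrating Lemma 2(a) over the level sets of $f$ gives $|(P_n-P)(\bar f1_{S_s})|\le2\theta^{-2}\gamma r$. Hence
$$
|Q_sf-P(f1_{S_s})|\le C\theta^2r+C\theta^{-2}\gamma r\le C\theta^2r .
$$
With Lemma 2(c) and $\|M_j-I\|_{\rm op}\le\theta^2$, this gives $|\hat\delta_s-\delta_j|\le C\theta^2r$. The constant does not depend on $\theta$ or on any constant chosen after it. So (15) holds for a small numerical $\theta$.

For every slab, (6) also gives $|\hat\delta_s|\le(1+\Gamma_0)r$, since $Q_s\hat\varphi_j=Q_s(\hat\varphi_j\hat\varphi_j')\iota$.

*The search over the radii.* Fix $j$, and call a radius $r$ valid if $e_j\le\theta r$. The largest radius exceeds $\theta^2/2$ and is valid. If the search passes a valid unspoiled slab without stopping, then (15) gives $e_j\le\theta r/2$, so the next radius is valid too. Follow the search until it first meets a spoiled slab, stops or ends. The current radius $r$ is then valid, and there are four cases.

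1. The slab is spoiled. Any update uses a radius at most $r$, so $e_j^{\rm new}\le Cr$ by (12).
2. The slab is unspoiled and flagged. Then $e_j^{\rm new}=e_j\le r$.
3. The slab is unspoiled and an update is made. By (15), $e_j\ge15\theta r/64$ and $|\hat\delta_s-\delta_j|\le e_j/15$. So $e_j^{\rm new}\le e_j/2$.
4. The search ends without stopping. Then $e_j^{\rm new}=e_j\le r_0$.

In every case $e_j^{\rm new}\le\max(e_j,C\rho)$. By (14), the bound $\theta^3/2$ persists if $\eta_0$ is small. Summation over $j$ gives
$$
\mathcal E^{\rm new}\le\mathcal E/2+\sum_{s\text{ flagged}}r_s+C\rho+mr_0,
$$
and the theorem follows from (13) and (14). ∎

**Proof of Theorem 4.** *Running time.* There are $O(p\log n)$ slabs and $O(\log n)$ rounds. We may assume that $\eta n$ is an integer, and we omit $\alpha$ if it is zero. The feasible set for (5) then lies between two balls whose radii have a polynomially bounded ratio. In (6), measure $c_i$ in units of $\min\{\bar c_i,\Gamma_0rn/|\hat\varphi_j(\tilde x_i)|^2\}$, omitting the indices with $\bar c_i=0$. The feasible set then lies between the standard simplex and the unit cube. Both sets have separation oracles given by eigenvectors, and both objectives have polynomially bounded Lipschitz constants. The ellipsoid method therefore reaches the required accuracy in polynomial time (Grötschel, Lovász and Schrijver, 1988).

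*Error.* The bound is trivial unless $\eta+d^2/n$ is below a small constant. In that case Theorems 2 and 3 give, with probability $0.95$, the final value $\mathcal E\le C_*(\eta+p^2/n)$, with all $|a_j-1|\le1/4$. It remains to show, for small $\mathcal E$, that
$$
\operatorname{vol}(K\setminus\hat K)\le C\mathcal E\operatorname{vol}K\qquad\text{and}\qquad\operatorname{vol}\hat K=(1+O(\mathcal E))\operatorname{vol}K .
$$
We use two facts. If $V$ is independent of $\ell_j$, then $P(\ell_j<V)\le\|V\|$. If the row norms of a matrix $D$ sum to $O(\mathcal E)$, then so do its singular values, and $\det(I+D)=1+O(\mathcal E)$.

In the simplex model, let $G(x)=\sum_l\ell_l(x)$ be the first coordinate of $x$. Put
$$
g_j^*=g_j-g_j(0)(1-G/p).
$$
This function is linear, and its value at $x=G\cdot(1,\xi)$ is $(G/p)g_j(p,p\xi)$. We have $|g_j(0)|=|\Delta_j(0)|\le\sqrt p\,e_j$ and $\|1-G/p\|=p^{-1/2}$. Hence $g_j^*/a_j=\ell_j+\sum_lD_{jl}\ell_l$, where
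$$
\sum_lD_{jl}^2+\Big(\sum_lD_{jl}\Big)^2=\Big\|\sum_lD_{jl}\ell_l\Big\|^2\le Ce_j^2 .
$$
By the first fact, $P(g_j^*<0)\le Ce_j$. This proves the first claim.

For the second claim, define $t\in\mathbb R^p$ by $t+D't=\mathbf 1$, so that $G=\sum_jt_jg_j^*/a_j$. Both $|t-\mathbf 1|$ and $|\sum_j(t_j-1)|$ are at most $C\mathcal E\max_j|t_j|$. Hence all $t_j$ lie in $[1/2,2]$, and $\prod_jt_j=1+O(\mathcal E)$. In particular, $\hat K$ is a simplex. Comparing the pyramids with apex $0$ over $\{1\}\times\hat K$ and $\{1\}\times K$ gives
$$
\frac{\operatorname{vol}\hat K}{\operatorname{vol}K}=\frac1{\det(I+D)\prod_jt_j}=1+O(\mathcal E).
$$

In the parallelepiped model, put $\bar e_j=e_j+e_{p+j}$. By the normalization of the $w_j$, the function
$$
g_j+g_{p+j}=a_{p+j}+(a_j-a_{p+j})\ell_j+\Delta_j+\Delta_{p+j}
$$
is constant on the segment from $y=-v_j$ to $y=v_j$. Its value there is $t_j=g_j(\hat\mu)+g_{p+j}(\hat\mu)$. On this segment $|z|\le C$, so the last two terms are $O(\bar e_j)$, while $\ell_j$ varies by at least $\sigma$. Thus $a_j-a_{p+j}$ and $t_j-a_j$ are $O(\bar e_j)$.

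The first fact, applied to $\ell_j$ and to $1-\ell_j$, gives $P(g_j\notin[0,t_j])\le C\bar e_j$. Also $\|g_j/t_j-\ell_j\|\le C\bar e_j$, so the second fact gives the ratio of the volumes. ∎

**Proof of Corollary 1.** Choose a simplex $K$ within $\eta^*+1/n$ of $F$. By coupling and Markov's inequality, Assumption 2 holds with $\eta=100(\eta^*+1/n)$ with probability $0.99$. From one start, compute estimates $\hat K_t$ with the inputs $\eta_t=2^td^2/n$, $t=0,\dots,\lceil\log_2n\rceil$. The events used above do not depend on the input. So, with probability $0.94$, $\mathrm{TV}(\hat K_t,K)\le C_1\eta_t$ for all $t$ with $\eta_t\ge\min(\eta,1)$, where $C_1\ge1$ is a fixed constant. Let $t^*$ be the first such index.

The choice of $t$ follows Lepski (1990). Estimate all $\mathrm{TV}(\hat K_t,\hat K_u)$ within $1/n$ by simulation, with success probability $0.99$. Select the smallest $t$ whose estimated distance to $\hat K_u$ is at most $3C_1\eta_u$ for every $u>t$. Then $t\le t^*$, and the selected simplex is within $5C_1\eta_{t^*}$ of $K$. ∎

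**Proof of Theorem 5.** Take two nested polytopes at distance $(\eta+1/n)/4$, and couple their samples optimally. By Markov's inequality, the samples differ in at most $\eta n$ places with probability at least $1/2$. On this event the adversary turns the first sample into the second. For one of the two polytopes, the error is thus at least $(\eta+1/n)/8$ with probability at least $1/4$. It remains to prove the bound $c\min\{1,d^2/n\}$ for large $d$ and without contamination.

Let $V_1,\dots,V_p$ be i.i.d. and distributed as $\ell_1$, with support $\mathcal I=[0,\infty)$ or $\mathcal I=[0,1]$. Let $J=\lfloor p/4\rfloor$ and $0<t\le1/2$. For $A\in\{-1,1\}^{J\times J}$ and $j\le J$, put
$$
D_j^A=\frac t{\sqrt J}\sum_{l=1}^JA_{jl}(V_{2J+2l-1}-V_{2J+2l}),\qquad
X_{2j-1}=V_{2j-1}+D^A_j,\qquad X_{2j}=V_{2j}-D^A_j ,
$$
and put $X_l=V_l$ for $l>2J$. This linear map has determinant one and preserves the sum of the coordinates. Let $P_A$ be the distribution of $X$.

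In the uniform case, $P_A$ is uniform on a parallelepiped. In the exponential case, $X/\sum_lX_l$ is uniform on a $d$-dimensional simplex and is independent of $\sum_lX_l$, whose distribution does not depend on $A$. It is therefore enough to bound the error in estimating $P_A$.

Let $\bar P$ be the product distribution whose marginal density on $\mathbb R$ is proportional to $e^{-u-\operatorname{dist}(u,\mathcal I)/t}$ in the exponential case, and to $e^{-\operatorname{dist}(u,\mathcal I)/t}$ in the uniform case. The normalizing constant is at most $1+2t$. Given $D_j^A$, the expected distance of $X_{2j-1}$ or $X_{2j}$ from $\mathcal I$ is at most $(D_j^A)^2/2$. Also $\mathbb E(D_j^A)^2\le2t^2$. The Kullback–Leibler divergence thus satisfies
$$
\mathrm{KL}(P_A,\bar P)\le2pt+t^{-1}\sum_l\mathbb E\operatorname{dist}(X_l,\mathcal I)\le3pt .
$$

By the Varshamov–Gilbert bound (Tsybakov, 2009, Lemma 2.9), there are at least $2^{J^2/8}$ sign matrices, any two of which differ in at least $J^2/8$ entries. For two of them, $A$ and $\tilde A$, put $W=\sum_j|D_j^A-D_j^{\tilde A}|$. Given the coordinates beyond $2J$, the two distributions of the pair $(X_{2j-1},X_{2j})$ have overlap at most $\exp(-|D_j^A-D_j^{\tilde A}|)$. The two joint densities agree wherever both are positive, so the overlaps multiply. Hence
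$$
\mathrm{TV}(P_A,P_{\tilde A})\ge1-\mathbb Ee^{-W}\ge\mathbb EW-\mathbb EW^2/2 .
$$
If the $j$th rows differ in $h_j$ entries, then Result 1 and Hölder's inequality give
$$
\mathbb E|D_j^A-D_j^{\tilde A}|\ge ct\sqrt{h_j/J}\ge cth_j/J .
$$
So $\mathbb EW\ge ctJ$, while $\mathbb EW^2\le Ct^2J^2$.

Take $t=c'\min\{1/J,J/n\}$ with a small $c'$. The distributions are then separated by $c\min\{1,J^2/n\}$. For a uniformly chosen $A$, the mutual information between $A$ and the sample is at most $3npt\le Cc'J^2$. By Fano's inequality, for large $J$ every rule misidentifies $A$ with probability at least $1/2$. Applying this to the rule that selects the $P_A$ nearest to the estimate completes the proof. ∎
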